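\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nat}{{\mathbb N}}
\newcommand{\Int}{{\mathbb Z}}
\newcommand{\Real}{{\mathbb R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Dim}{{\mathcal D}}
\newcommand{\Zs}{{\mathcal Z}}
\newcommand{\weight}{\mathfrak{w}}
\newcommand{\orb}{\mathfrak{p}}
\newcommand{\gauss}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp Error Terms in the Prime Orbit Theorem]
{Sharp Error Terms in the Prime Orbit Theorem for Self-Similar and H\"older Flows}
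\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a suspended flow with H\"older weight, we prove that a polynomial error term in the prime orbit theorem is equivalent, with no logarithmic loss, to a polynomial pole free region for the zeta function. For every nonlattice self-similar flow, we find the exact order of the error. It exceeds the largest oscillatory term of the explicit formula by at most a factor of order $\log^*x$, and this factor occurs for almost all weights.
\end{abstract}

\maketitle

\section{Introduction}

By the Prime Orbit Theorem of Parry and Pollicott~\cite{PP83}, the weighted orbit counting function $\psi_\weight(x)$ of a nonlattice suspended flow of dimension $D$ is asymptotic to $x^D/D$. We study the error
$$
E(x)=\psi_\weight(x)-x^D/D .
$$
Building on work of Dolgopyat~\cite{Do}, Pollicott and Sharp~\cite{PS} saved an unspecified power of $\log x$ under a Diophantine condition on three orbits. For self-similar flows with weights $w_1,\dots,w_N$, an explicit power was found by Lapidus and van Frankenhuysen~\cite{LvF}; see also~\cite[Chapter~7]{book}. Put $\alpha=(w_2/w_1,\dots,w_N/w_1)$, and let $\|\cdot\|$ be the distance to the nearest integer vector. If $\|q\alpha\|\gg q^{-\tau}$ for all integers $q\geq1$, their theorem states that
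\begin{equation}\label{E: old}
E(x)=O\biggl(x^D\Bigl(\frac{\log\log x}{\log x}\Bigr)^{1/(4\tau)}\biggr).
\end{equation}
They remark that the exponent can be doubled in the sense of distributions. Quantified Tauberian theorems, such as those in~\cite{De}, allow one to double it pointwise. They retain the factor $\log\log x$, which cannot be removed from a general Tauberian theorem~\cite{BT}.

In this paper, we show that
\begin{equation}\label{E: new}
E(x)=O\bigl(x^D(\log x)^{-1/(2\tau)}\bigr)
\quad\text{if and only if}\quad \|q\alpha\|\gg q^{-\tau}.
\end{equation}
This comes from a theorem on arbitrary H\"older weights, which therefore applies to all weak-mixing Axiom~A flows. Let $M(x)$ be the supremum of $|x^\omega/\omega|$ over the complex dimensions $\omega\neq D$. For every nondecreasing function $\varphi\geq1$ with $\varphi(2T)\ll\varphi(T)$, the error $E(x)$ is $O(x^D/\varphi(\log x))$ exactly when $M(x)$ is (Theorem~\ref{T: Holder}).

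One is then led to ask whether $M(x)$ is simply the order of the error. We settle this for self-similar flows, and more generally for locally constant weights, with no Diophantine hypothesis. For every $\lambda>1$, all large $x$ and both signs,
$$
\sup_{x\leq x'\leq\lambda x}\pm E(x')\asymp
\sum_{\omega\neq D,\ |\omega|\leq x^D/M(x)}\Bigl|\frac{x^\omega}{\omega}\Bigr|
\ll M(x)\log^*x
$$
(Theorem~\ref{T: exact}). Here $\log^*x$ is the number of times the logarithm must be applied to $x$ to reach a number at most $1$. For almost every self-similar flow, the factor $\log^*x$ is attained (Theorem~\ref{T: typical}). So the answer is no, although only just.

Several ideas are borrowed. The link between complex dimensions and approximations of $\alpha$ is from~\cite{LvF}; see also~\cite{FRV}. The closest relatives of~\eqref{E: new} concern random walks on the circle. There, Hensley and Su~\cite{HS} obtained the sharp rate for badly approximable steps by a spacing argument, and Berkes and Borda~\cite{BB} treated other Diophantine types. Dolgopyat and Fernando~\cite{DF} described the error in the central limit theorem for randomly chosen atoms by a sum over a lattice, of the kind used in Section~\ref{S: exact}. For the prime numbers, the error was compared with the largest term, on a logarithmic scale, by Pintz~\cite{Pi}; see~\cite{Br} for recent developments.

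\section{The Zeta Function of a H\"older Flow}

Let $N\geq2$, and let $\sigma$ be the shift on $\Omega=\{1,\dots,N\}^\Nat$. Let $A$ be an aperiodic $N\times N$ matrix of zeros and ones. Let $\weight\colon\Omega\to(0,\infty)$ satisfy $|\weight(a)-\weight(b)|\ll\vartheta^k$ whenever $a$ and $b$ agree in their first $k$ letters, where $0<\vartheta<1$. The suspension with roof $\weight$ over the subshift defined by $A$ will be called a {\em H\"older flow}. (Every positive H\"older function on the subshift extends to such a function on $\Omega$.) The flow is {\em self-similar\/} if all entries of $A$ are $1$ and $\weight(a)=w_{a_1}$.

For a prime periodic orbit $\orb$ of the subshift, let $\weight_t(\orb)=\sum_{a\in\orb}\weight(a)$, and put
$$
\psi_\weight(x)=\sum_{k\geq1,\ k\weight_t(\orb)\leq\log x}\weight_t(\orb).
$$
We assume throughout that the flow is {\em nonlattice\/}: the group $G$ generated by the numbers $\weight_t(\orb)$ is dense in $\Real$. With $g(s;a)=A_{a_1a_2}e^{-s\weight(a)}$, the dynamical zeta function is
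$$
\zeta_\weight(s)=\exp\sum_{n\geq1}\frac1n\sum_{\sigma^na=a}\ \prod_{i=0}^{n-1}g(s;\sigma^ia).
$$

We use the following standard facts; see~\cite[Chapters~3, 6 and~10]{PP90} and~\cite{Po}. The series has an abscissa of convergence $D>0$. By the Gibbs property,
\begin{equation}\label{E: Gibbs}
\sum_{|b|=n}\ \sup_{a\in\Omega}\ \prod_{i=0}^{n-1}g(D;\sigma^i(ba))\ll1
\end{equation}
uniformly in $n$, where $b$ runs over the words of length $n$. The function $f=1/\zeta_\weight$ is holomorphic near a half-plane $W=\{\Re s\geq D-\eps_0\}$, with $0<\eps_0<D$. Its only zero in $\Re s\geq D$ is a simple zero at $D$. Finally,
\begin{equation}\label{E: F}
F(s):=\frac{f'}{f}(s)=\int_1^\infty x^{-s}\,d\psi_\weight(x)\qquad(\Re s>D).
\end{equation}

\begin{definition}
The {\em complex dimensions\/} of the flow are the zeros of $f$ in $W$. They form a set $\Dim$, and we always write them as
$$
\omega=D-\delta+i\gamma,\qquad\omega'=D-\delta'+i\gamma',\quad\dots
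$$
We put $M(x)=\sup_{\omega\in\Dim\setminus\{D\}}|x^\omega/\omega|$, and $M(x)=0$ if $\Dim=\{D\}$.
\end{definition}

Implied constants, and the positive constants $c$ and $C$, may depend on the flow and on parameters declared to be fixed. In the rest of this section, $Y$ is large and $\Lambda=\log Y$.

\subsection{Growth Near the Line $\Re s=D$}

We approximate the weight by locally constant functions, as do Ruelle~\cite{Ru} and Pollicott~\cite{Po}, and keep track of the dependence on $\Im s$.

\begin{theorem}\label{T: growth}
We have $|f(s)|\leq\Lambda^C$ in the rectangle $D-9/\Lambda<\Re s<D+1,$ $|\Im s|<2Y.$
\end{theorem}

\begin{proof}
Let $m\asymp\Lambda$ be the least integer with $\vartheta^m\leq Y^{-3}$. Put $g^{(k)}(a)=g(s;a_1\dots a_k11\dots)$, and
$$
g_0=g^{(m+1)},\qquad g_j=g^{(m+j+1)}-g^{(m+j)}\quad(j\geq1).
$$
Then $g=\sum_{j\geq0}g_j$, and $g_j$ depends on the first $m+j+1$ letters. In the rectangle,
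$$
|g_j(a)|\leq e_j\,g(D;a),\qquad\text{where }e_0=1+C/\Lambda,\quad e_j=\vartheta^j/Y\ \ (j\geq1).
$$
For a sequence $J=(j_1,\dots,j_n)$ of nonnegative integers, put $|J|=n$ and
$$
g_J(a)=\prod_{i=1}^ng_{j_i}(\sigma^{i-1}a),\qquad z_J=\sum_{\sigma^na=a}g_J(a),\qquad e_J=\prod_{i=1}^ne_{j_i}.
$$
By~\eqref{E: Gibbs},
\begin{equation}\label{E: eJ}
|z_J|\leq\sum_{|b|=n}\sup_a|g_J(ba)|\ll e_J .
\end{equation}
For $\Re s>D+\frac12$, we may replace $e_0$ by a constant less than $1$. There we have $\log\zeta_\weight=\sum_Jz_J/|J|$, with absolute convergence.

Arrange $J$ on a circle, and call the gap following $j_i$ the $i$-th {\em cut}. The entry $j_i$ {\em covers\/} the cuts $i,\dots,i+j_i-1$, modulo $n$; an entry $0$ covers none. A cut is {\em free\/} if no entry covers it. We say that $J$ is {\em closed\/} if the $n$-th cut is free, that is, if $j_i\leq n-i$ for all $i$. It is {\em irreducible\/} if it is closed and has no other free cut. The closed sequences with $k$ free cuts are precisely the concatenations of $k$ irreducible ones, and this factorization is unique.

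A sequence $J\neq(0)$ with at most one free cut has $\sum j_i\geq\max(1,n-1)$. The sum of $e_J$ over all such sequences is therefore at most
\begin{equation}\label{E: small}
\sum_{n\geq1}\vartheta^{(n-1)/2}\bigl((e_0+C/Y)^n-e_0^n\bigr)\ll1/Y .
\end{equation}
In particular, $\beta:=\sum_{J\text{ irreducible}}e_J=1+O(1/\Lambda)$, so that $\beta^k\ll1$ for $k\leq2m$.

Let $V$ be the space of functions of the first $m$ letters, and put $L_Ju(a)=\sum_{|b|=n}g_J(ba)u(ba)$. Then $L_{JJ'}=L_{J'}L_J$. If $J$ is closed, $g_J$ depends only on the first $n+m$ letters, so $L_J$ acts on $V$. Its trace on $V$ is $z_J$: a word $a$ of length $m$ is a prefix of $ba$ exactly when $ba$ is a prefix of $bbb\dots$. Let $B=\sum_{J\text{ irreducible}}L_J$, acting on $V$. Since $z_J$ is invariant under rotation of $J$, for $k\geq1$ we have
$$
\sum_{J\text{ with $k$ free cuts}}\frac{z_J}{|J|}
=\frac1k\sum_{J\text{ closed, with $k$ free cuts}}z_J=\frac{\tr B^k}{k}.
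$$
Hence $f=e^{-U}\det(1-B)$, where $U$ is the sum of $z_J/|J|$ over the sequences with no free cut. By~\eqref{E: eJ} and~\eqref{E: small}, $U$ and $B$ are holomorphic in the whole rectangle, so the identity persists there. Moreover, $U=O(1)$, and $\tr B^k=O(1)$ for $1\leq k\leq2m$.

Every sequence occurring in $B^m$ has length at least $m$. So~\eqref{E: eJ} shows that the matrix of $B^m$, indexed by words $a,a'$ of length $m$, satisfies $|(B^m)_{aa'}|\leq\nu_{a'}$ for some numbers $\nu_{a'}>0$ with $\sum\nu_{a'}\ll\beta^m\ll1$. The conjugate matrix $\bigl(\nu_a^{1/2}(B^m)_{aa'}\nu_{a'}^{-1/2}\bigr)$ thus has bounded Hilbert--Schmidt norm. By Schur's inequality, the eigenvalues $\mu$ of $B$ satisfy $\sum|\mu|^{2m}\ll1$.

Finally, for every complex $\mu$,
$$
\log|1-\mu|+\Re\sum_{k=1}^{2m-1}\frac{\mu^k}{k}\leq C|\mu|^{2m}\log m .
$$
For $|\mu|\leq1-1/(2m)$, this follows from the power series of the logarithm. Otherwise, it follows from $\log|1-\mu|\leq|\mu|$ and $|\mu|^k\ll|\mu|^{2m}$ for $k\leq 2m$. Summing over the eigenvalues gives $\log|\det(1-B)|\leq C\log m$.
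\end{proof}

\subsection{Spacing of the Complex Dimensions}

The next two lemmas use the positivity of $d\psi_\weight$, in the manner of Hadamard and de la Vall\'ee Poussin.

\begin{lemma}\label{L: local}
Let $|t|\leq Y.$ The disc $|s-D-it|\leq2\Lambda^{-3}$ contains at most one zero $\omega$ of $f,$ counted with multiplicity. For $|s-D-it|\leq\Lambda^{-3},$
$$
F(s)=\frac1{s-\omega}+O(\Lambda^4),
$$
where the first term is omitted if there is no such zero.
\end{lemma}

\begin{proof}
At $s_0=D+1/\Lambda+it$ we have $|f(s_0)|\geq f(D+1/\Lambda)\gg1/\Lambda$. Hence $|f(s)/f(s_0)|\leq\Lambda^C$ for $|s-s_0|\leq8/\Lambda$. By Jensen's formula, there are $O(\log\Lambda)$ zeros $\omega$ with $|\omega-s_0|\leq4/\Lambda$. By Landau's lemma~\cite[\S3.9, Lemma~$\alpha$]{Ti},
\begin{equation}\label{E: Landau}
F(s)=\sum_{|\omega-s_0|\leq4/\Lambda}\frac1{s-\omega}+O(\Lambda\log\Lambda)\qquad(|s-s_0|\leq2/\Lambda).
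\end{equation}
At $s=D+\Lambda^{-2}+it$, every term of the sum has positive real part. Two zeros in the disc of the lemma would thus give $\Re F(s)\geq(2-o(1))\Lambda^2$. This is impossible, since $|F(s)|\leq F(D+\Lambda^{-2})=\Lambda^2+O(1)$ by~\eqref{E: F}. The second assertion follows from~\eqref{E: Landau}, since each zero outside the disc contributes at most $\Lambda^3$.
\end{proof}

\begin{lemma}\label{L: difference}
Let $0<\eps\leq\Lambda^{-5},$ and let $\omega,\omega'\in\Dim$ satisfy $\delta,\delta'\leq\eps$ and $|\gamma|,|\gamma'|\leq Y/2.$ Then there is a complex dimension within $60\eps$ of $D+i(\gamma-\gamma').$
\end{lemma}

\begin{proof}
Put $\eta=20\eps$ and $\chi(t)=F(D+\eta+it)/F(D+\eta)$. This is the characteristic function of a probability measure, so
$$
1-\Re\chi(\gamma-\gamma')\leq2(1-\Re\chi(\gamma))+2(1-\Re\chi(\gamma')).
$$
By Lemma~\ref{L: local}, $\chi(\gamma)=\eta/(\eta+\delta)+O(1/\Lambda)$, and likewise for $\gamma'$. Hence $\Re\chi(\gamma-\gamma')\geq17/21-O(1/\Lambda)$. Now apply Lemma~\ref{L: local} at $s=D+\eta+i(\gamma-\gamma')$. It shows that there is a zero within $2\eta$ of $s$.
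\end{proof}

\section{A Smoothed Explicit Formula}

Fix $\kappa\geq1$ and $\lambda>1$. For large $x$, put $T=\log x$ and
$$
\Zs=\bigl\{\omega\in\Dim\setminus\{D\}\colon|\gamma|\leq T^{\kappa+1},\ \delta T\leq(\log T)^2\bigr\}.
$$
Let $\gauss(v)=e^{-v^2/2}/\sqrt{2\pi}$, and let $\mathfrak N$ be its distribution function.

\begin{theorem}[The smoothed explicit formula]\label{T: explicit}
Uniformly for $1\leq Q\leq T^\kappa$ and $x\leq x'\leq\lambda x,$
\begin{equation}\label{E: smooth}
\int_\Real E(x'e^{v/Q})\gauss(v)\,dv=\sum_{\omega\in\Zs}\frac{(x')^\omega}{\omega}e^{\omega^2/(2Q^2)}+O(x^DT^{-2\kappa})
\end{equation}
and
\begin{equation}\label{E: upper}
|E(x')|\ll\frac{x^D}{Q}+\sum_{\omega\in\Zs}\Bigl|\frac{x^\omega}{\omega}\Bigr|e^{-\gamma^2/(4Q^2)}.
\end{equation}
\end{theorem}

\begin{proof}
For $k=0,1$, let
$$
I_k=\frac1{2\pi i}\int_{\Re s=D+1/T}F(s)(x')^se^{s^2/(2Q^2)}\frac{ds}{s^k}.
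$$
Inserting~\eqref{E: F}, we find
\begin{align*}
I_0&=Q\int\gauss\bigl(Q\log(x'/u)\bigr)\,d\psi_\weight(u),\\
I_1&=\int\mathfrak N\bigl(Q\log(x'/u)\bigr)\,d\psi_\weight(u)=\int_\Real\psi_\weight(x'e^{v/Q})\gauss(v)\,dv.
\end{align*}
Since $|\mathfrak N(v)-1_{v\geq0}|\leq2\gauss(v)$, we have $|\psi_\weight(x')-I_1|\leq2I_0/Q$.

Take $Y=2T^{\kappa+1}$ in Lemma~\ref{L: local}. The zeros within $2\Lambda^{-3}$ of the segment $[D-iY,D+iY]$ are simple, and there are $T^{O(1)}$ of them. So we can choose $\eta\in[T^{-1/2},2T^{-1/2}]$ and $Y'\in[Y/2,Y]$ such that the lines $\Re s=D-\eta$ and $\Im s=\pm Y'$ stay at distance at least $T^{-C}$ from these zeros. Move the part $|\Im s|\leq Y'$ of the contour to $\Re s=D-\eta$. On the new contour, $|F|\leq T^{O(1)}$. The integral over it, and the residues at the zeros outside $\Zs\cup\{D\}$, contribute at most
$$
x^DT^{O(1)}\bigl(e^{-\sqrt T}+e^{-T^2/2}+e^{-(\log T)^2}\bigr).
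$$
Therefore
$$
I_k=\sum_{\omega\in\Zs\cup\{D\}}\frac{(x')^\omega}{\omega^k}e^{\omega^2/(2Q^2)}+O(x^DT^{-2\kappa}).
$$
The term $\omega=D$ of $I_1$ equals $D^{-1}\int(x'e^{v/Q})^D\gauss(v)\,dv$, which gives~\eqref{E: smooth}. For~\eqref{E: upper}, use $e^{D^2/(2Q^2)}=1+O(Q^{-2})$ and $Q^{-1}e^{-\gamma^2/(2Q^2)}\ll|\omega|^{-1}e^{-\gamma^2/(4Q^2)}$.
\end{proof}

\section{The Prime Orbit Theorem for H\"older Flows}

A nondecreasing function $\varphi\colon[0,\infty)\to[1,\infty)$ is {\em doubling\/} if $\varphi(2T)\ll\varphi(T)$. For a suitable integer $\kappa\geq1$, we then have $\varphi(T)\leq T^\kappa$ for large $T$, and
\begin{equation}\label{E: doubling}
\varphi(uT)\ll(1+u^\kappa)\varphi(T)\qquad(u,T>0).
\end{equation}

\begin{theorem}[Prime Orbit Theorem with Sharp Error Term]\label{T: Holder}
For a nonlattice H\"older flow and a fixed doubling function $\varphi,$ the following are equivalent.
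\begin{enumerate}
\item[(i)] $E(x)=O(x^D/\varphi(\log x)),$ as $x\to\infty.$
\item[(ii)] $|\omega|\gg\varphi(1/\delta)$ for all complex dimensions $\omega\neq D.$
\item[(iii)] $M(x)=O(x^D/\varphi(\log x)),$ as $x\to\infty.$
\end{enumerate}
In particular, for every $\theta>0,$ we have $E(x)=O(x^D(\log x)^{-\theta})$ if and only if $D-\Re\omega\gg|\omega|^{-1/\theta}$ for all $\omega\in\Dim\setminus\{D\}.$
\end{theorem}

\begin{proof}
The bounds in (i) and (iii) hold for all $x\geq1$ once they hold for large $x$. Taking $x=e^{1/\delta}$ shows that (iii) implies (ii). The converse follows from $\varphi(T)\ll e^{\delta T}\varphi(1/\delta)$, a consequence of~\eqref{E: doubling}.

Assume (ii). Put $Q=\varphi(T)$ and $Y=2T^{\kappa+1}$. For an integer $j$ with $1\leq j\leq(\log T)^2+1$, let $\eps=j/T$ and $\Zs_j=\{\omega\in\Zs\colon\delta\leq\eps\}$. Let $\omega,\omega'$ be distinct elements of $\Zs_j\cup\{D\}$, and let $\omega''$ be given by Lemma~\ref{L: difference}. Then $\omega''\neq D$, for otherwise $|\omega-\omega'|\leq61\eps$, contrary to Lemma~\ref{L: local}. Since $D$ is the only complex dimension on $\Re s=D$, we have $|\gamma''|\geq1$ when $T$ is large. Thus
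$$
|\gamma-\gamma'|\gg|\omega''|\gg\varphi\bigl(T/(60j)\bigr)\gg Qj^{-\kappa}.
$$
So the ordinates of $\Zs_j\cup\{D\}$ are separated by $h=cQj^{-\kappa}$, and
$$
\sum_{\omega\in\Zs_j}\frac{e^{-\gamma^2/(4Q^2)}}{|\omega|}\leq\frac2h\sum_{n\geq1}e^{-n^2h^2/(4Q^2)}\ll\frac Q{h^2}\ll\frac{j^{2\kappa}}Q .
$$
By~\eqref{E: upper}, $|E(x)|\ll x^DQ^{-1}\bigl(1+\sum_je^{1-j}j^{2\kappa}\bigr)\ll x^D/Q$. This proves (i).

Assume (i). It suffices to consider $\omega\in\Dim$ with $Y=|\gamma|$ large. If $\delta>\Lambda^{-5}$, then $\varphi(1/\delta)\ll\Lambda^{5\kappa}\ll|\omega|$. Otherwise, let $s=D+j\delta+i\gamma$ with $1\leq j\leq\kappa+1$. By Lemma~\ref{L: local},
$$
\int_0^\infty E(e^T)e^{-sT}\,dT=\frac{F(s)}s-\frac1{D(s-D)}=\frac1{(j+1)\delta\omega}+O\Bigl(\frac{\Lambda^4}{|\omega|}\Bigr).
$$
Combining these equations with alternating binomial coefficients gives
\begin{multline*}
\int_0^\infty E(e^T)e^{-(D+\delta+i\gamma)T}(1-e^{-\delta T})^\kappa\,dT\\
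=\frac1{\delta\omega}\biggl(\int_0^\infty e^{-2u}(1-e^{-u})^\kappa\,du+O(1/\Lambda)\biggr).
\end{multline*}
By (i) and~\eqref{E: doubling}, the left-hand side is
$$
\ll\frac1\delta\int_0^\infty\frac{e^{-u}u^\kappa}{\varphi(u/\delta)}\,du\ll\frac1{\delta\varphi(1/\delta)}.
$$
Hence $|\omega|\gg\varphi(1/\delta)$, which is (ii).
\end{proof}

\begin{remark}
A weak-mixing Axiom~A flow on a nontrivial basic set is modeled by a H\"older flow, with $D$ equal to its entropy. For some $\eps>0$, passing to the model changes the counting function by $O(x^{D-\eps})$, and the zeta function by a factor that is holomorphic and nonzero in $\Re s>D-\eps$; see~\cite{Bo} and~\cite[Chapters~1 and~9]{PP90}. So Theorem~\ref{T: Holder} holds for these flows as well.
\end{remark}

\section{Self-Similar Flows and Locally Constant Weights}
\label{S: lc}

Suppose that $\weight$ depends on finitely many letters. After recoding, we may assume that $\weight(a)=w_{a_1a_2}$. Then $f(s)=\det\bigl(1-(A_{jk}e^{-sw_{jk}})\bigr)$ is entire of exponential type, and $G$ is finitely generated. Fix generators $\ell_0,\dots,\ell_d$ of $G$ with $\ell_0>0$; they need not be independent. Put
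$$
\alpha=(\ell_1/\ell_0,\dots,\ell_d/\ell_0)\in\Real^d\setminus{\mathbb Q}^d .
$$
For a self-similar flow, the standard choice is $d=N-1$ and $\ell_j=w_{j+1}$. For $q\in\Int$, write $\xi(q)=q\alpha-p$, where $p\in\Int^d$ is nearest to $q\alpha$ in the Euclidean norm. Thus $|\xi(q)|=\|q\alpha\|$.

For self-similar flows, the complex dimensions $\omega_q$ below were constructed in~\cite[Section~6]{LvF}.

\begin{lemma}\label{L: param}
There is $c_0>0$ such that each integer $q\neq0$ with $\|q\alpha\|\leq c_0$ determines a complex dimension
$$
\omega_q=D+2\pi iq/\ell_0+O(\|q\alpha\|),\qquad\text{with }D-\Re\omega_q\asymp\|q\alpha\|^2 .
$$
These are distinct, $|\omega_q|\asymp|\Im\omega_q|\asymp|q|,$ and $\omega_{-q}=\overline{\omega_q}.$ Every complex dimension $\omega\neq D$ with $\delta$ sufficiently small is one of them.
\end{lemma}

\begin{proof}
Let $h_j$ be the weight of some path from the letter $1$ to the letter $j$. Then $w'_{jk}=h_j+w_{jk}-h_k$ is a difference of weights of closed paths whenever $A_{jk}=1$. So it lies in $G$, and $w'_{jk}/\ell_0\equiv m_{jk}\cdot\alpha\pmod1$ for some $m_{jk}\in\Int^d$. Put
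$$
\Phi(z,\xi)=\det\bigl(1-(A_{jk}e^{-(D+z)w'_{jk}-2\pi i\,m_{jk}\cdot\xi})\bigr).
$$
Then $f(D+2\pi iq/\ell_0+z)=\Phi(z,\xi(q))$, and $\Phi(z,0)$ has a simple zero at $z=0$. For small $\xi\in\Real^d$, the function $\Phi(\cdot,\xi)$ therefore has exactly one zero $z(\xi)$ in a fixed disc about $0$. It is analytic in $\xi$, and $z(-\xi)=\overline{z(\xi)}$. Hence $z(\xi)=O(|\xi|)$ and $\Re z(\xi)=O(|\xi|^2)$. We set $\omega_q=D+2\pi iq/\ell_0+z(\xi(q))$.

Conversely, let $\omega\in\Dim$ with $\delta$ small. The matrix $(A_{jk}e^{-Dw_{jk}})$ has spectral radius $1$. So it is conjugate, by a diagonal matrix, to a stochastic matrix $(P_{jk})$, which has a positive stationary distribution $(\nu_j)$. Since $f(\omega)=0$, there is a vector $v$ with $\sum\nu_j|v_j|^2=1$ and $v_j=\sum_kP_{jk}c_{jk}v_k$, where $c_{jk}=e^{(\delta-i\gamma)w_{jk}}$. Then
$$
\sum_{j,k}\nu_jP_{jk}|c_{jk}v_k-v_j|^2=\sum_{j,k}\nu_jP_{jk}|c_{jk}v_k|^2-1\ll\delta .
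$$
Thus $v_j=e^{-i\gamma w_{jk}}v_k+O(\sqrt\delta)$ whenever $A_{jk}=1$, and so $|v_j|=1+O(\sqrt\delta)$ for all $j$. Following closed paths, we obtain $e^{i\gamma\ell}=1+O(\sqrt\delta)$ for each fixed $\ell\in G$. With $\ell=\ell_0,\dots,\ell_d$, this gives an integer $q$ such that $\gamma=2\pi q/\ell_0+O(\sqrt\delta)$ and $\|q\alpha\|\ll\sqrt\delta$. By the uniqueness of $z(\xi)$, either $q=0$ and $\omega=D$, or $\omega=\omega_q$. Applied to $\omega_q$ itself, the argument gives $D-\Re\omega_q\gg\|q\alpha\|^2$.
\end{proof}

By this lemma, condition (ii) of Theorem~\ref{T: Holder} becomes a condition on $\alpha$:

\begin{theorem}\label{T: Dioph}
Let $\weight$ be locally constant and let $\varphi$ be doubling. Then $E(x)=O(x^D/\varphi(\log x))$ if and only if $\varphi(\|q\alpha\|^{-2})\ll q$ for $q\geq1.$
\end{theorem}

\begin{corollary}\label{C: ss}
Consider nonlattice self-similar flows with $N$ weights.
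\begin{enumerate}
\item[(a)] The equivalence~\eqref{E: new} holds for every $\tau>0.$ In particular,
$$
\psi_\weight(x)=\frac{x^D}D+O\Bigl(\frac{x^D}{(\log x)^{(N-1)/2}}\Bigr)
$$
if and only if $\alpha$ is badly approximable, that is, $\|q\alpha\|\gg q^{-1/(N-1)}.$
\item[(b)] For almost all weights, the estimate
$$
E(x)=O\bigl(x^D(\log x)^{-(N-1)/2}(\log\log x)^b\bigr)
$$
holds for every $b>1$ and fails for $b=1.$
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $\varphi(T)=(1+T)^{1/(2\tau)}$. In (b), the condition on $\alpha$ reads $\|q\alpha\|^{N-1}\gg q^{-1}(\log2q)^{-b}$. By Khintchine's theorem~\cite[Chapter~VII]{Ca}, this holds almost everywhere if $b>1$, and almost nowhere if $b=1$.
\end{proof}

For general H\"older weights, the Diophantine type of a few orbits does not control the exponent.

\begin{example}
Let $\phi=(1+\sqrt5)/2$, $c_k=2^{-k}\lfloor2^k\phi\rfloor$ and $c_\infty=\phi$. On the full shift with $N\geq3$ letters, put $\weight(a)=c_k$ if $a$ begins with exactly $k$ ones. This H\"older flow has orbits of weights $1$, $2$ and $\phi$. Decomposing orbits into blocks $1^kj$ with $j\neq1$, we find
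$$
f(s)=(1-e^{-\phi s})f_1(s),\qquad f_1(s)=1-(N-1)\sum_{k\geq0}e^{-s(c_0+\dots+c_k)}.
$$
Thus $D>\log(N-1)$. For $\Re s\geq D/2$, we have $f_1(s+2^{n+1}\pi i)=f_1(s)+O(e^{-nD/2})$. By Rouch\'e's theorem, for each large $n$ there is a complex dimension with $|\omega|\asymp2^n$ and $\delta\ll e^{-nD/2}$. By Theorem~\ref{T: Holder}, $E(x)=O(x^D(\log x)^{-\theta})$ forces $\theta\leq2\log2/\log(N-1)$, which tends to $0$ as $N\to\infty$.
\end{example}

\section{The Exact Order of the Error Term}
\label{S: exact}

We continue with a locally constant weight. For large $x=e^T$, put
$$
H=H(x)=\frac{x^D}{M(x)}=\min_{\omega\neq D}|\omega|e^{\delta T},\qquad
S(x)=\sum_{\omega\neq D,\ |\omega|\leq H}\Bigl|\frac{x^\omega}\omega\Bigr| .
$$
A complex dimension attaining the minimum has $|\omega|\leq H$, so $S(x)\geq M(x)$. Since $\delta>0$ for every $\omega\neq D$, we have $H\to\infty$. By Dirichlet's theorem, there is $q$ with $1\leq q\leq T^{d/2}$ and $\|q\alpha\|\ll T^{-1/2}$. Hence
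\begin{equation}\label{E: Dirichlet}
H\ll T^{d/2}.
\end{equation}
We use Theorem~\ref{T: explicit} with $\kappa=d$ and $Q=H$. By~\eqref{E: Dirichlet}, the minimum defining $H$ is attained in $\Zs$. Moreover, $S(x)$ has $O(H)$ terms, because $f$ has exponential type. So its terms outside $\Zs$ contribute $o(M(x))$.

\subsection{A Lattice of Approximations}

Consider the lattice
$$
\Gamma=\bigl\{\bigl(q/H,\sqrt T(q\alpha-p)\bigr)\colon q\in\Int,\ p\in\Int^d\bigr\}\subset\Real\times\Real^d .
$$
Every element of $\Zs$ is some $\omega_q$. To it we attach the point $(u_q,y_q)=(q/H,\sqrt T\xi(q))$ of $\Gamma$, which has $|y_q|\ll\log T$. By Lemma~\ref{L: param}, there is $c_1>0$ such that
\begin{equation}\label{E: aq}
a_q:=\frac{|x^{\omega_q}/\omega_q|}{M(x)}\ll\frac{e^{-2c_1|y_q|^2}}{|u_q|}.
\end{equation}
Also $a_q\leq1$, for every $q$ for which $\omega_q$ is defined. By Lemma~\ref{L: param} again, this gives a constant $C_1$ such that
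\begin{equation}\label{E: empty}
|u|\geq e^{-C_1(1+|y|^2)}\qquad\text{for all }(u,y)\in\Gamma\setminus\{0\}\text{ with }|y|\leq T^{1/4}.
\end{equation}
In particular, the points of $\Gamma$ are separated by a constant independent of $x$.

Fix a large constant $R_0$. We call $q$, and the point $(u_q,y_q)$, {\em exceptional\/} if
$$
\omega_q\in\Zs,\qquad|y_q|\geq R_0,\qquad|u_q|<e^{-c_1|y_q|^2}.
$$
If $R_0$ is large enough, every exceptional $q$ satisfies $|\omega_q|\leq H$ and
\begin{equation}\label{E: exc}
c_1|y_q|^2\leq\log(H/|q|)\leq2C_1|y_q|^2 .
\end{equation}

\begin{lemma}\label{L: comparable}
For $k=2$ and $k=4,$
$$
S(x)\asymp\sum_{\omega\in\Zs}\Bigl|\frac{x^\omega}\omega\Bigr|e^{-\gamma^2/(kH^2)}
\asymp M(x)\Bigl(1+\sum_{q\ \mathrm{exceptional}}a_q\Bigr).
$$
\end{lemma}

\begin{proof}
The first quantity is $\ll$ the second, since the Gaussian factor is $\gg1$ for $|\omega|\leq H$. If $\omega_q\in\Zs$ and $q$ is not exceptional, then $a_q\ll e^{-c_1|y_q|^2}$, by~\eqref{E: aq} or by $a_q\leq1$. Since $\Gamma$ is uniformly separated, $\sum_{(u,y)\in\Gamma}e^{-c_1|y|^2-cu^2}\ll1$. So the second quantity is $\ll$ the third. The third is at most $2S(x)$.
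\end{proof}

\begin{lemma}[Gap principle]\label{L: gap}
Each interval $[n,3n],$ $n\geq1,$ contains $O(1)$ exceptional integers. Their total number is $O(\log^*x).$
\end{lemma}

\begin{proof}
Let $R\geq R_0$. Two distinct exceptional points with $R\leq|y|,|y'|\leq2R$ satisfy $|u-u'|\leq2e^{-c_1R^2}$. Applying~\eqref{E: empty} to their difference gives $|y-y'|\gg R$. Hence there are $O(1)$ exceptional points with $R\leq|y|\leq2R$. Together with~\eqref{E: exc}, this proves the first assertion.

Fix $L\geq2$ with $c_1L^2\geq2C_1+1$. Suppose that $v_j=(u^{(j)},y^{(j)})$, for $1\leq j\leq n=d+2$, are exceptional points, and that the numbers $R_j=|y^{(j)}|$ satisfy $R_{j+1}\geq LR_j$. By~\eqref{E: exc},
$$
|u^{(j+1)}|\leq e^{-R_j^2}|u^{(j)}| .
$$
The $(K+1)^{d+2}$ sums $\sum b_jv_j$ with integers $0\leq b_j\leq K$ lie in a ball containing $O((KR_n)^{d+1})$ points of $\Gamma$. Two of them coincide for some $K\ll R_n^{d+1}$. So there is a nontrivial integer relation $\sum b_jv_j=0$ with $|b_j|\ll R_n^{d+1}$. Let $j$ be least with $b_j\neq0$; necessarily $j<n$. The first coordinate of the relation gives $|u^{(j)}|\ll R_n^{d+1}|u^{(j+1)}|$. Thus $e^{R_1^2}\ll R_n^{d+1}$, and so $R_n>e^{R_1}$ if $R_0$ is large.

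Combined with the first paragraph, this shows that there are $O(1)$ exceptional points with $R\leq|y|\leq e^R$. The range $R_0\leq|y|\ll\log T$ is covered by $O(\log^*x)$ such intervals.
\end{proof}

\subsection{Arbitrary Weights}

\begin{theorem}[The exact order of the error]\label{T: exact}
Consider a nonlattice flow with locally constant weight, for instance a nonlattice self-similar flow. Fix $\lambda>1.$ For all large $x$ and both choices of sign,
$$
\sup_{x\leq x'\leq\lambda x}\pm E(x')\asymp S(x).
$$
Moreover, if $r$ is the rank of $G,$ then
$$
\frac{x^D}{(\log x)^{(r-1)/2}}\ll M(x)\leq S(x)\ll M(x)\log^*x .
$$
\end{theorem}

\begin{proof}
The last display follows from~\eqref{E: Dirichlet}, applied to a basis of $G$, and from Lemmas~\ref{L: comparable} and~\ref{L: gap}. The bound $|E(x')|\ll S(x)$ follows from~\eqref{E: upper} with $Q=H$ and Lemma~\ref{L: comparable}.

For the lower bound, we use a Riesz product, as in the proof of Sidon's theorem on lacunary series~\cite[Chapter~VI]{Zy}. Since $G$ is dense, we may choose the generators so that $3\ell_0\leq\log\lambda$. For $\omega_q\in\Zs$, put
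$$
z_q=\frac{x^{\omega_q}}{\omega_q}e^{\omega_q^2/(2H^2)},\qquad\text{and let}\quad P(h)=\sum_qz_qe^{2\pi iqh/\ell_0}.
$$
This is a real trigonometric polynomial without constant term, and $\sum|z_q|\asymp S(x)$. Since $\|q\alpha\|\to0$ uniformly on $\Zs$, formula~\eqref{E: smooth} gives
\begin{equation}\label{E: P}
e^{-Dh}\int_\Real E(xe^{h+v/H})\gauss(v)\,dv=P(h)+o(S(x))\qquad(\ell_0\leq h\leq2\ell_0).
\end{equation}

Call a set of positive integers {\em lacunary\/} if the ratio of any two consecutive elements is at least $3$. By Lemma~\ref{L: gap}, the positive exceptional integers split into $O(1)$ lacunary sets. A single positive $q$ attaining $M(x)$ also forms a lacunary set. By Lemma~\ref{L: comparable}, one of these sets, say $\mathcal Q$, satisfies $\sum_{q\in\mathcal Q}|z_q|\geq\rho\sum|z_q|$, where $\rho\in(0,1]$ is independent of $x$. Let
$$
\Pi(h)=\prod_{q\in\mathcal Q}\bigl(1\pm\rho\cos(2\pi qh/\ell_0+\arg z_q)\bigr)\geq0 .
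$$
The sums $\sum_{q\in\mathcal Q}n_qq$ with $n_q\in\{-1,0,1\}$ are distinct. So $\Pi$ has mean $1$, and its Fourier coefficients outside $\{0\}\cup\mathcal Q\cup-\mathcal Q$ have modulus at most $\rho^2/4$. The mean of $\pm P\Pi$ is therefore at least
$$
\rho\sum_{q\in\mathcal Q}|z_q|-\frac{\rho^2}4\sum_q|z_q|\geq\frac{3\rho^2}4\sum_q|z_q| .
$$
Hence $\pm P(h)\geq cS(x)$ for some $h\in[\ell_0,2\ell_0]$. Since $E(u)=O(u^D)$, the range $|v|>\ell_0H$ contributes $o(x^D/H)$ to~\eqref{E: P}. In the remaining range, $xe^{h+v/H}\in[x,\lambda x]$. The lower bound follows.
\end{proof}

\begin{example}[The golden flow]
Let $w_1=\log2$ and $w_2=\phi\log2$, as in~\cite{LvF}. Here~\eqref{E: old} gives $E(x)=O(x^D(\log\log x/\log x)^{1/4})$. By Corollary~\ref{C: ss} and Theorem~\ref{T: exact}, the true order is $x^D/\sqrt{\log x}$. It is attained with both signs on $[x,\lambda x]$, for every large $x$.
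\end{example}

\subsection{Typical Weights}

Let $d=N-1$. Let $X$ be the space of unimodular lattices in $\Real^N$, with its invariant probability measure and the distance induced by a right-invariant metric on $\SL_N(\Real)$. Put
$$
\Gamma_{\alpha,n}=\bigl\{\bigl(e^{-dn}q,e^n(q\alpha-p)\bigr)\colon q\in\Int,\ p\in\Int^d\bigr\}\in X .
$$
We need the following equidistribution theorem of Bj\"orklund and Gorodnik~\cite[Section~2]{BG}, which extends work of Kleinbock and Margulis; see also~\cite{KSW}. For $\Psi\in C_c^\infty(X)$, $k\in\{1,2\}$ and $n_j>0$,
\begin{equation}\label{E: BG}
\int_{[0,1]^d}\prod_{j=1}^k\Psi(\Gamma_{\alpha,n_j})\,d\alpha=\Bigl(\int_X\Psi\Bigr)^k+O\bigl(e^{-c\Delta}\mathcal N(\Psi)^k\bigr).
\end{equation}
Here $\Delta=n_1$ if $k=1$, and $\Delta=\min(n_1,n_2,|n_1-n_2|)$ if $k=2$. The norm $\mathcal N$ is the maximum of the uniform norm, the Lipschitz constant and a Sobolev norm of fixed order. For matrices, $|\cdot|$ denotes the operator norm.

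\begin{lemma}\label{L: dense}
For almost every $\alpha\in\Real^d,$ the following holds for all large integers $R.$ For every $g\in\SL_N(\Real)$ with $|g|\leq R^2,$ there are an integer $n\in[e^R,2e^R]$ and $g'\in\SL_N(\Real)$ with $|g'-1|\leq R^{-d-3}$ such that $\Gamma_{\alpha,n}=g'g\Int^N.$
\end{lemma}

\begin{proof}
Cover $\{|g|\leq R^2\}$ by $R^{O(1)}$ balls of radius $R^{-d-4}$, and let $g_0$ be one of the centers. The nonzero vectors of $g_0\Int^N$ have length at least $R^{-O(1)}$, so the injectivity radius of $X$ at this point is at least $R^{-O(1)}$. Hence there is a smooth $\Psi\geq0$, supported within $R^{-d-4}$ of $g_0\Int^N$, with $\int\Psi=1$ and $\mathcal N(\Psi)\leq R^{O(1)}$. By~\eqref{E: BG},
$$
\int_{[0,1]^d}\Bigl(\sum_{e^R\leq n\leq2e^R}\bigl(\Psi(\Gamma_{\alpha,n})-1\bigr)\Bigr)^2d\alpha\leq e^RR^{O(1)}.
$$
So the set of $\alpha\in[0,1]^d$ for which all these $\Psi(\Gamma_{\alpha,n})$ vanish has measure at most $e^{-R}R^{O(1)}$. Sum over the centers and over $R$, and apply the Borel--Cantelli lemma.
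\end{proof}

\begin{theorem}\label{T: typical}
Let $N\geq2.$ For almost all $(w_1,\dots,w_N)\in(0,\infty)^N,$ the self-similar flow with these weights satisfies, for both choices of sign,
$$
0<\limsup_{x\to\infty}\frac{\pm E(x)}{M(x)\log^*x}<\infty .
$$
\end{theorem}

\begin{proof}
We have $M(x')\asymp M(x)$ for $x\leq x'\leq2x$. So by Theorem~\ref{T: exact}, it suffices to find arbitrarily large $x$ with $S(x)\gg M(x)\log^*x$. We use the standard generators. We may assume that $\alpha$ satisfies Lemma~\ref{L: dense} and, by Khintchine's theorem, that
\begin{equation}\label{E: Khin}
q\|q\alpha\|^d\gg(\log2q)^{-2}\qquad(q\geq1).
\end{equation}

The function $z(\xi)$ of Lemma~\ref{L: param} now solves $\sum_j\nu_je^{-zw_j-2\pi i\xi_{j-1}}=1$, where $\nu_j=e^{-Dw_j}$ and $\xi_0=0$. Expanding to second order, as in~\cite{LvF}, gives
$$
-\Re z(\xi)=2\pi^2\frac{\sum\nu_j(\xi_{j-1}-tw_j)^2}{\sum\nu_jw_j}+O(|\xi|^3),\qquad
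t=\frac{\sum\nu_j\xi_{j-1}}{\sum\nu_jw_j}.
$$
Since $\xi_0=0$, this quadratic form is positive definite. Write it as $|B\xi|^2$, with $\det B>0$.

Next we construct a model lattice. Choosing partial quotients successively, we obtain an irrational $\beta$ whose convergents have denominators $1=b_0<b_1<\cdots$ with $e^{b_j^2}\leq b_{j+1}\leq3e^{b_j^2}$. Then $\|b_j\beta\|\asymp e^{-b_j^2}$. Let $k$ be large and $R=b_{k+1}$. Since convergents are best approximations,
\begin{equation}\label{E: beta}
|b\beta-a|\geq\max\Bigl(\frac{e^{-b^2}}6,\frac1{2R}\Bigr)\qquad\text{for }(a,b)\in\Int^2\setminus\{0\},\ |b|<R .
\end{equation}
The model is the lattice of covolume $R^{d-1}$ given by
$$
\Gamma^*=\{(b\beta-a,\,b,\,Rm_2,\dots,Rm_d)\colon a,b,m_2,\dots,m_d\in\Int\}.
$$

Let $h$ be the block diagonal matrix with blocks $R^{d-1}/\det B$ and $B$. Then $h^{-1}\Gamma^*=g\Int^N$ with $g\in\SL_N(\Real)$ and $|g|\ll R$. Let $n$ and $g'$ be given by Lemma~\ref{L: dense}, and put
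$$
T=e^{2n},\qquad x=e^T,\qquad Q=T^{d/2}R^{1-d}\det B .
$$
The lattice
$$
\Gamma'=h\Gamma_{\alpha,n}=\bigl\{\bigl(q/Q,\sqrt T\,B(q\alpha-p)\bigr)\colon q\in\Int,\ p\in\Int^d\bigr\}
$$
is the image of $\Gamma^*$ under $hg'h^{-1}=1+O(R^{-4})$. If $q\neq0$ and $\|q\alpha\|\ll T^{-1/2}\log T$, the corresponding point $(u,y)\in\Gamma'$ satisfies $(D-\Re\omega_q)T=|y|^2+o(1)$. Hence
\begin{equation}\label{E: size}
\Bigl|\frac{x^{\omega_q}}{\omega_q}\Bigr|\asymp\frac{x^D}{Q|u|e^{|y|^2}} .
\end{equation}
All other complex dimensions $\omega\neq D$ have $\delta T\geq(\log T)^2$, so their terms are $O(x^D/Q)$.

We claim that $|u|e^{|y|^2}\gg1$ for all $(u,y)\in\Gamma'$ with $u\neq0$. We may assume that $|u|\leq1$. If $|y|\leq R/2$, the point is within $O(R^{-3})$ of its preimage, which must be of the form $(b\beta-a,b,0,\dots,0)$ with $|b|<R$. By~\eqref{E: beta},
\begin{equation}\label{E: model}
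|u|e^{|y|^2}\asymp|b\beta-a|e^{b^2}\gg1 .
\end{equation}
If $|y|>R/2$, then~\eqref{E: Khin} gives $|u||y|^d\gg n^{-2}\gg e^{-2R}$, and the claim follows again. Therefore $M(x)\ll x^D/Q$.

Now take $b=b_j$ for $0\leq j\leq k$, with $a$ the integer nearest to $b_j\beta$. The images of these points in $\Gamma'$ have $u\neq0$ and $|y|\leq R/2\leq\log T$. So they correspond to $k+1$ distinct complex dimensions $\omega_q$. By~\eqref{E: size} and~\eqref{E: model}, each of these has $|x^{\omega_q}/\omega_q|\asymp x^D/Q$. Thus $H\asymp Q$. Since $|\omega_q|\asymp Qe^{-b_j^2}$, all but $O(1)$ of them satisfy $|\omega_q|\leq H$. It follows that $S(x)\gg kM(x)$.

Finally, $b_{j+1}\leq\exp\exp b_j$ and $x\leq\exp\exp(4e^R)$, so $\log^*x\leq2k+O(1)$. Letting $k\to\infty$ completes the proof.
\end{proof}

\subsection{Conclusion}

For nonlattice self-similar flows, Theorem~\ref{T: exact} determines the size of the error on $[x,\lambda x]$ up to constant factors. With $N$ weights, the smallest possible order is $x^D(\log x)^{-(N-1)/2}$, and this is an upper bound precisely when the weights are badly approximable.

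Theorem~\ref{T: typical} also shows that the doubling hypothesis cannot be dropped from Theorem~\ref{T: Holder}. Indeed, the nondecreasing function $\varphi(T)=\max(1,H(e^T))$ satisfies~(iii), but for almost all weights it does not satisfy~(i).

For general H\"older weights, we have not obtained an analogue of Theorem~\ref{T: exact}. Nor does Theorem~\ref{T: Holder} distinguish between error terms that save more than every power of $\log x$.

\end{document}
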